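\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\up}[1]{{{}^{#1}\!}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\depth}{depth}
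\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Rigid Burch modules and the determinant trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas, Dey, Kobayashi, Matsui and Sadeghi proved that, over a commutative
Noetherian local ring, a torsion-free Burch module with rank is rigid only if
it is free and the ring is regular of dimension at most one. We give a short
proof based on the determinant trick. It needs no completion and no earlier
results on Burch modules, and it shows that the torsion-free hypothesis can be
dropped. We also derive their second theorem, a reformulation of the
Huneke--Wiegand conjecture, directly from local duality.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\fm,k)$ is a commutative Noetherian local ring. Modules are
finitely generated, except for those arising from the complexes in
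Section~\ref{sec3}.

We call an $R$-module $M$ \emph{rigid} when $\Ext^1_R(M,M)$ vanishes. It
\emph{has rank} when the localizations $M_{\fq}$, for $\fq\in\Ass(R)$, are free
of one and the same rank. Much of the work on rigid modules was motivated by the
following conjecture from \cite[page 473]{HW}.

\begin{conj}[Huneke--Wiegand]\label{HWC}
Over a Gorenstein local ring of dimension one, every rigid torsion-free module
with rank is free.
\end{conj}

Christensen, Gerko and Iyengar \cite{CGI} and Pham \cite{Ph} recently gave
counterexamples over domains. The conjecture does hold for some large classes of
modules, and one of these is the class of Burch modules. Following Dey and
Kobayashi \cite[3.1]{DK}, who generalized the Burch ideals of \cite{DKT}, we say
that $M$ is \emph{Burch} if it lies in an $R$-module $T$ in such a way that
$\fm(M:_T\fm)\nsubseteq\fm M$. Our main purpose is to give a short proof of the
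following result.

\begin{thm}\label{thm1}
Let $M$ be an $R$-module which is Burch and rigid. Then:
\begin{enumerate}[\rm(i)]
\item $\depth(R)\leq 1$.
\item If $M$ has rank, then $M$ is free and $R$ is a discrete valuation ring.
\end{enumerate}
\end{thm}

Theorem \ref{thm1} contains the main theorem of Celikbas, Dey, Kobayashi, Matsui
and Sadeghi \cite[1.2 and 2.12]{CDKMS}. They assume in both parts that $M$ is
torsion-free, and in part (i) that $\Ass(R)=\Min(R)$. Their proof is the only
earlier one we know of. It transfers the hypotheses to the completion, and there
it finds a cyclic direct summand of $M$ by means of the Krull--Schmidt theorem
and local endomorphism rings. It also relies on three results from \cite{DK}: a
description of Burch modules modulo a regular element, a test for finite
projective dimension, and a criterion for regularity.

The proof given here uses none of these. Let $I$ be the ideal of entries of a
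minimal presentation matrix of $M$. Rigidity produces an endomorphism of $M$
which fixes a nonzero element of $M/\fm M$ but sends $IM$ into $\fm IM$. The
determinant trick then splits off a copy of $R/I$ from $M$, and the theorem
follows in a few lines.

The idea of using rigidity to find a cyclic summand comes from
\cite[2.6 and 2.8]{CDKMS}. Extracting information about the entries of a minimal
resolution from a single vanishing of Ext or Tor goes back to Burch \cite{Bu}
and to Levin and Vasconcelos \cite{LV}; see also \cite[2.4 and 2.6]{DK}. Corso,
Huneke, Katz and Vasconcelos \cite[Section 3]{CHKV} combine that method with
integral dependence in their study of integrally closed ideals. The new step
here is to apply the determinant trick to the endomorphism just described.

In Section \ref{sec3} we give a direct proof of the other theorem of
\cite{CDKMS}.

\begin{thm}[{\cite[1.5]{CDKMS}}]\label{thm2}
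The following are equivalent:
\begin{enumerate}[\rm(a)]
\item Conjecture \ref{HWC} is true for all one-dimensional Gorenstein local
domains.
\item For every $d$, a torsion-free module $M$ over a $d$-dimensional Gorenstein
local domain $R$ is free if $\Ext^i_R(M,M)=0$ for $1\leq i\leq d$.
\end{enumerate}
\end{thm}

By \cite{CGI,Ph}, both conditions are now known to be false. The passage from
codimension one to arbitrary dimension remains valid for each individual module,
and that is what we prove, without using those examples. Local duality takes the
place of the Auslander--Buchweitz approximations and of Auslander's theorem on
reflexive tensor products used in \cite{CDKMS}. The two sections are independent.

The appendix contains an example concerning the application of
Theorem~\ref{thm1} to the Frobenius endomorphism.

\section{Proof of Theorem \ref{thm1}}

We begin by fixing notation and recalling the determinant trick.

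\begin{chunk}\label{entries}
Let $u_1,\dots,u_n$ be a minimal generating set of a nonzero $R$-module $M$, and
let $K$ be the kernel of the corresponding surjection $R^{\oplus n}\to M$. Write
$I\subseteq\fm$ for the ideal generated by the coordinates of the elements of
$K$. This is the $(n-1)$st Fitting ideal of $M$, so it does not depend on the
generators. As $K\subseteq IR^{\oplus n}$, the images of $u_1,\dots,u_n$ form a
basis of $M/IM$ over $R/I$.
\end{chunk}

\begin{chunk}(\cite[Theorem 2.1]{Mat})\label{det}
If $g$ is an endomorphism of an $R$-module $N$ with $g(N)\subseteq\fm N$, then
$g^s+c_1g^{s-1}+\dots+c_s=0$ for some $s\geq1$ and $c_1,\dots,c_s\in\fm$.
\end{chunk}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $M$ be Burch and rigid, and let $I$ be as in \ref{entries}. Then $R/I$ is a
discrete valuation ring, and it is isomorphic to a direct summand of $M$.
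\end{prop}

\begin{proof}
Since $M$ is Burch, there are a module $T\supseteq M$ and elements $t\in T$ and
$x\in\fm$ with $\fm t\subseteq M$ and $xt\notin\fm M$. Extend $u_1=xt$ to a
minimal generating set $u_1,\dots,u_n$ of $M$, and set $L=M+Rt$.

As $\fm$ kills $L/M$, for each $i$ there is a homomorphism $M\to L/M$ sending
$u_j$ to the class of $\delta_{ij}t$. Because $\Ext^1_R(M,M)=0$, it lifts to a
homomorphism $f_i\colon M\to L$. Thus $f_i(u_j)-\delta_{ij}t\in M$. Applying
$f_i$ to a relation $\sum_j a_ju_j=0$ gives
$a_it=-\sum_j a_j\bigl(f_i(u_j)-\delta_{ij}t\bigr)\in IM$. Such coefficients
$a_i$ generate $I$, so
\begin{equation}\label{star}
It\subseteq IM,\quad\text{that is,}\quad IL=IM.
\end{equation}

Set $V=R/I$ and $\fn=\fm/I$, and let $\pi\colon M\to M/IM\to V$ be the
coordinate of $u_1$; see \ref{entries}. By \eqref{star}, the rule
$a\mapsto\pi(at)$ defines a $V$-linear map $\lambda\colon\fn\to V$, and
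$\lambda(x)=1$. Hence $\lambda(ax)=a$ for all $a\in V$, so $x$ is a non
zero-divisor on $V$. For $a\in\fn$ we get $a=\lambda(ax)=x\lambda(a)$, so
$\fn=xV$. Therefore $V$ is a discrete valuation ring.

Now consider $g=xf_1$. It is an endomorphism of $M$, since $xL\subseteq M$, and
\[
g(u_1)\in u_1+xM,\qquad g(IM)\subseteq xIL=xIM.
\]
By \ref{det}, some $h=g^s+c_1g^{s-1}+\dots+c_s$, with all $c_i\in\fm$, vanishes
on $IM$. Put $w=h(u_1)$. Then $Iw=h(Iu_1)=0$. Also $w\equiv u_1$ modulo $\fm M$,
because $g$ fixes the class of $u_1$ in $M/\fm M$. So $1\mapsto w$ defines a map
$V\to M$ whose composition with $\pi$ is multiplication by the unit $\pi(w)$.
This map is a split injection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{key}, the ideal $\fp=I$ is prime and $\dim(R/\fp)=1$.
Moreover $R/\fp$ is rigid, being a direct summand of $M$. Hence
\[
\Hom_R(\fp,R/\fp)\cong\Ext^1_R(R/\fp,R/\fp)=0.
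\]
Localizing at $\fp$ and using Nakayama's lemma, we obtain $\fp R_{\fp}=0$. So
$\fp$ is a minimal prime, and in particular $\fp\in\Ass(R)$. This gives
$\depth(R)\leq\dim(R/\fp)=1$ by \cite[1.2.13]{BH}, which is part (i).

By \ref{entries} we have $M_{\fp}=(M/\fp M)_{\fp}\cong R_{\fp}^{\oplus n}$. So,
if $M$ has rank, that rank is $n$. The surjection $R^{\oplus n}\to M$ is then
bijective at every associated prime of $R$. Since its kernel $K$ satisfies
$\Ass(K)\subseteq\Ass(R)$, we conclude that $K=0$. Thus $M$ is free and $I=0$,
so that $R=R/I$ is a discrete valuation ring.
\end{proof}

\begin{rmk}\label{converse}
Among rigid modules, Proposition \ref{key} characterizes the Burch ones. Indeed,
let $(V,\fn)$ be a quotient of $R$ which is a discrete valuation ring, and let
$N$ be any $R$-module. Then $N\oplus V\cong N\oplus\fn$, and the inclusion
$N\oplus\fn\subseteq N\oplus V$, with $t=(0,1)$, shows that this module is Burch.
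\end{rmk}

Both values of the depth allowed by Theorem \ref{thm1}(i) occur, and part (ii)
fails without rank. The first ring below is the one in \cite[2.13]{CDKMS}.

\begin{eg}
Let $R$ be $k[\![y,z]\!]/(yz)$ or $k[\![y,z]\!]/(z^2,yz)$. These rings have depth
one and zero, respectively. The nonfree module $M=R/zR\cong k[\![y]\!]$ is Burch
by Remark \ref{converse}. Since $y$ kills $zR$ and is a non zero-divisor on $M$,
we have $\Ext^1_R(M,M)\cong\Hom_R(zR,M)=0$.
\end{eg}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We use two standard facts on duality. Complexes are indexed cohomologically,
except that $F_i$ denotes the $i$th term of a free resolution $F$.

\begin{chunk}\label{duality}
Let $R$ be Gorenstein of dimension $d$.
\begin{enumerate}[\rm(i)]
\item For each $R$-module $M$, the complex $\RHom_R(M,R)$ has bounded, finitely
generated cohomology, and $M\simeq\RHom_R(\RHom_R(M,R),R)$; see
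\cite[V.2.1]{Ha}.
\item If $B$ is a complex, possibly unbounded, whose cohomology modules are
finitely generated, then the Matlis dual of $\HH^j_{\fm}(B)$ is the completion
of $\Ext^{d-j}_R(B,R)$; see \cite[Tag 0AAK]{St}.
\end{enumerate}
\end{chunk}

The next statement is a special case of \cite[A.4]{CDKMS}; for maximal
Cohen--Macaulay modules it follows from a theorem of Araya \cite{Ar}. The
mechanism of the proof is that of Auslander--Reiten duality, which Araya used and
which Ono and Yoshino \cite{OY} developed in the derived category. The complexes
$B$ and $C/B$ below are those that define bounded and stable cohomology in
\cite{AV}. Working with them spares us the replacement of $M$ by a maximal
Cohen--Macaulay module.

\begin{prop}\label{codim1}
Let $R$ be a Gorenstein domain of dimension $d$, and let $M$ be a torsion-free
$R$-module that is free at all primes of height at most one. If
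$\Ext^i_R(M,M)=0$ for $1\leq i\leq d-1$, then $M$ is free.
\end{prop}

\begin{proof}
The hypotheses pass to localizations. By induction on $d$, we may therefore
assume that $d\geq2$, that $M\neq0$, and that $M_{\fp}$ is free for all primes
$\fp\neq\fm$.

Let $(F,\partial)$ be a minimal free resolution of $M$, and set $C=\Hom_R(F,F)$.
Let $B\subseteq C$ be the subcomplex of maps that vanish on $F_i$ for all
$i\gg0$. Then $B\cong\Hom_R(F,R)\otimes_RF$, and the inclusion $B\to C$
represents the evaluation morphism
\[
\RHom_R(M,R)\lotimes_RM\longrightarrow\RHom_R(M,M).
\]
This morphism commutes with localization and is an isomorphism for free modules.
So the cohomology of $C/B$ is supported in $\{\fm\}$. Hence
$\HH^0_{\fm}(C/B)=\HH^0(C/B)$, and we have an exact sequence
\[
\HH^0_{\fm}(C)\longrightarrow\HH^0(C/B)\longrightarrow\HH^1_{\fm}(B).
\]
As $C$ has no cohomology in negative degrees, the left term is the $\fm$-torsion
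submodule of $\Hom_R(M,M)$. It is zero since $M$ is torsion-free. By adjunction
and \ref{duality}(i), we have $\RHom_R(B,R)\simeq\RHom_R(M,M)$. The cohomology
modules of $B$ are finitely generated and $\Ext^{d-1}_R(M,M)=0$, so the right
term is zero by \ref{duality}(ii).

Thus $\HH^0(C/B)=0$, and we can write
$\id_F=\beta+\partial\sigma+\sigma\partial$ with $\beta\in B^0$ and
$\sigma\in C^{-1}$. Since $F$ is minimal, this gives $F_i\subseteq\fm F_i$, and
so $F_i=0$, for all $i\gg0$. Hence $r=\pd_R(M)$ is finite, and $r\leq d-1$ by
the Auslander--Buchsbaum formula. By minimality again, $\Ext^r_R(M,M)$ surjects
onto $\Hom_R(F_r,M/\fm M)\neq0$. The hypothesis on Ext now forces $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition (a) is the case $d=1$ of condition (b). Conversely, assume (a), and let
$R$ and $M$ be as in (b). If $\fp$ is a prime of height one, then $d\geq1$, so
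$M_{\fp}$ is rigid and torsion-free over the Gorenstein domain $R_{\fp}$. It is
therefore free by (a). In height zero the localization of $R$ is a field. So
Proposition \ref{codim1} shows that $M$ is free.
\end{proof}

\appendix
\section{On the Frobenius endomorphism}

For a ring $R$ of prime characteristic $p$, let $\up{e}{R}$ be $R$ viewed as a
module over itself through the $e$th iterate of the Frobenius map. It is stated
in \cite[2.4(vi)]{CDKMS} that $\up{e}{R}$ is Burch for $e\gg0$ when $R$ is
F-finite of depth one. From this it is deduced in \cite[1.4]{CDKMS} that such a
ring, if reduced and equidimensional, is a discrete valuation ring whenever
$\up{e}{R}$ is rigid for some $e\gg0$. The following example shows that these two
statements need further hypotheses. Neither is used in the proofs of the two
theorems, here or in \cite{CDKMS}.

\begin{eg}
Let $R=\F_p[\![y_1,z_1,y_2,z_2]\!]/\bigl((y_1,z_1)\cap(y_2,z_2)\bigr)$, and set
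$\fp_i=(y_i,z_i)R$ and $S_i=R/\fp_i$. The ring $R$ is F-finite, reduced and
equidimensional of dimension two. The exact sequence
$0\to R\to S_1\oplus S_2\to k\to0$ shows that $\depth(R)=1$. Let $q=p^e$. Sorting
the monomials of $R$ by their exponents modulo $q$ gives
\[
\up{e}{R}\cong R\oplus S_1^{\oplus(q^2-1)}\oplus S_2^{\oplus(q^2-1)}.
\]

We claim that this module is rigid. By symmetry it suffices to show that
$\Ext^1_R(S_1,N)=0$, that is, that every map $\fp_1\to N$ extends to $R$, for
$N=S_1,S_2,R$. Every map $\fp_1\to S_1$ is zero, since $y_2$ kills $\fp_1$ and
is a non zero-divisor on $S_1$. The projection $R\to S_2$ identifies $\fp_1$
with the maximal ideal of $S_2$, which has depth two. So every map
$\fp_1\to S_2$ is multiplication by an element of $R$. The same holds for every
map $\fp_1\to R$, since its image lies in $(0:_R\fp_2)=\fp_1$, which embeds in
$S_2$. This proves the claim.

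Thus $\up{e}{R}$ is rigid for every $e\geq1$, although $R$ is not a discrete
valuation ring. As $\up{e}{R}$ has rank $q^2$, Theorem \ref{thm1} shows that it
is not Burch.
\end{eg}

\end{document}
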